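# A short proof of the optimal lower bound for the $s$-Frobenius number

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliev, Henk and Linke proved a lower bound for the $s$-Frobenius number and showed that it is sharp near every direction. Their proof depends on a generalization of Kannan's identity, on Gruber's continuity theorem for covering radii, and on Schinzel's theorem on coprime values of polynomials. We give a proof of about a page that assumes none of these results. The only arithmetic it uses is Euclid's algorithm. The nearly extremal vectors come from an explicit formula.

## 1. The theorem

Fix integers $n\ge2$ and $s\ge1$, and put $d=n-1$. Inequalities between vectors and the floor function are taken coordinatewise. An integer vector is *primitive* if its entries have greatest common divisor 1.

For a positive primitive $a\in\mathbb Z^n$, let

$$r_a(b)=\#\{y\in\mathbb Z^n_{\ge0}:a\cdot y=b\},\qquad F_s(a)=\max\{b\in\mathbb Z:r_a(b)<s\}.$$

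Thus $F_s(a)$ is the $s$-Frobenius number of Beck and Robins [4].

Let $S=\{x\in\mathbb R^d_{\ge0}:x_1+\dots+x_d\le1\}$. For a full-rank lattice $L\subset\mathbb R^d$, let $\mu_s(L)$ be the least $\mu>0$ such that every point of $\mathbb R^d$ lies in at least $s$ of the translates $\ell+\mu S$, $\ell\in L$. Put

$$\rho(L)=\frac{\mu_s(L)}{(\det L)^{1/d}},\qquad \vartheta_s=\inf_L\rho(L).$$

Note that $\rho(cL)=\rho(L)$ for $c>0$. The constant $\vartheta_s$ is denoted $\vartheta_s(S_{n-1})$ in [3].

**Theorem.**

**(i)** *Every positive primitive $a\in\mathbb Z^n$ satisfies*

$$F_s(a)\ \ge\ \vartheta_s\,(a_1\cdots a_n)^{1/d}-(a_1+\dots+a_n).$$

**(ii)** *For every $\varepsilon>0$ and every nonempty open set $V\subset\mathbb R^d_{>0}$, there is a positive primitive $a\in\mathbb Z^n$ with*

$$\Big(\frac{a_1}{a_n},\dots,\frac{a_d}{a_n}\Big)\in V\qquad\text{and}\qquad\frac{F_s(a)+a_1+\dots+a_n}{(a_1\cdots a_n)^{1/d}}<\vartheta_s+\varepsilon.$$

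Given $\alpha\in\mathbb R^d_{>0}$, the choice $V=\{\beta>0:|\beta_i-\alpha_i|<\varepsilon\text{ for all }i\}$ yields Theorem 1.1 of Aliev, Henk and Linke [3] in full.

## 2. Earlier work and what is new

For $s=1$ and $n=3$, Davison [6] found the sharp constant $\sqrt3$. Aliev and Gruber [2] proved the theorem for $s=1$ and all $n\ge3$; they also credit part (i) to Rødseth [12]. For $s=1$, sharpness can also be deduced from Marklof's limit law [11], which uses homogeneous dynamics.

For general $s$, the only proof I know is that of [3]. It follows [2] and imports three results.

1. **Kannan's identity** [9], extended to all $s$ by Aliev, Fukshansky and Henk [1]. Their proof first computes a discrete covering radius and then compares it with the continuous one.
2. **A lattice approximation theorem** [2, Theorem 1.2]. This is the difficult step. A matrix is perturbed by $d$ indeterminates, and its maximal minors must have no common polynomial factor. A theorem of Schinzel [14] then gives a specialization and an arithmetic progression along which the minors are coprime.
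3. **Gruber's continuity theorem** [8], in which the body and the lattice vary together.

**What is new here is the proof.** Its main point is that step 2 can be replaced by the fact that $\det(I+tN)=1$ for a strictly upper triangular matrix $N$. Coprimality then holds automatically for every integer $t$. Step 1 becomes a single count. Step 3 reduces to the fact that a compact subset of an open set stays inside it under small perturbations. We need no minors, asymptotic expansions or varying simplices.

Two ingredients have antecedents.

- Counting the lattice points below a given vector is the viewpoint of Scarf and Shallcross [13]; see [10] for general $s$.
- The statement of Lemma 2 also follows from a stronger approximation theorem of Davenport [5], whose proof uses a sieve estimate. Our proof instead adapts the triangular perturbation of Sloane, Vaishampayan and Costa [15]. They triangularize by an orthogonal change of coordinates, so they approximate lattices only up to Euclidean similarity, and their vectors always have $a_1=1$. This controls neither $\rho$ nor the direction of $a$. We triangularize by a change of basis of $\mathbb Z^n$, which allows us to control both.

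None of the cited results is used in Section 3.

## 3. The proof

For a primitive $a\in\mathbb Z^n$, write $\Lambda_a=\{z\in\mathbb Z^n:a\cdot z=0\}$. If $a$ is also positive, define

$$\pi(w)=(a_1w_1,\dots,a_dw_d)\quad(w\in\mathbb R^n),\qquad L(a)=\pi(\Lambda_a).$$

The first lemma is the identity of [9] and [1], in coordinates in which the simplex does not depend on $a$.

**Lemma 1.** *For positive primitive $a$,*

$$\det L(a)=a_1\cdots a_n\qquad\text{and}\qquad\mu_s(L(a))=F_s(a)+a_1+\dots+a_n.$$

*Proof.* Dropping the last coordinate maps $\Lambda_a$ bijectively onto the kernel of the surjection $\mathbb Z^d\to\mathbb Z/a_n\mathbb Z$, $z\mapsto\sum_{i\le d}a_iz_i$. This kernel has determinant $a_n$. Hence $\pi$ is injective on $\Lambda_a$, and $\det L(a)=a_1\cdots a_n$.

Write $F=F_s(a)$ and $\sigma=a_1+\dots+a_n$, and fix $\mu>0$. Every point of $\mathbb R^d$ equals $\pi(w)$ for a unique $w\in\mathbb R^n$ with $a\cdot w=\mu$. This point lies in $\mu S$ exactly when $w\ge0$. So, for $z\in\Lambda_a$,

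$$\pi(w)\in\pi(z)+\mu S\iff w-z\ge0\iff\lfloor w\rfloor-z\ge0.$$

Therefore $\pi(w)$ is covered exactly $r_a(a\cdot\lfloor w\rfloor)$ times.

If $\mu\ge F+\sigma$, then $a\cdot\lfloor w\rfloor>\mu-\sigma\ge F$, so every point is covered at least $s$ times.

If $\mu<F+\sigma$, choose $p\in\mathbb Z^n$ with $a\cdot p=F$, and take $w=p+\frac{\mu-F}{\sigma}(1,\dots,1)$. Then $a\cdot w=\mu$ and $\lfloor w\rfloor\le p$. So $\pi(w)$ is covered at most $r_a(F)<s$ times. ∎

By a *cone* we mean a set closed under multiplication by positive scalars. It need not be convex.

**Lemma 2.** *Every nonempty open cone $\mathcal O\subset\mathbb R^{n\times d}$ contains a matrix whose columns form a basis of $\Lambda_a$ for some primitive $a\in\mathbb Z^n$.*

*Proof.* The cone contains a rational matrix, and hence an integer matrix $B$. Euclid's algorithm, applied to one column after another, makes $B$ upper triangular by invertible integer row operations. Putting a zero column in front of $B$, we obtain

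$$(0\mid B)=UN,$$

where $U\in\mathrm{GL}_n(\mathbb Z)$ and $N$ is a strictly upper triangular integer matrix. Write $U=(u\mid E)$, where $u$ is the first column. For every integer $t$,

$$W_t:=(u\mid tB+E)=U(I+tN)\in\mathrm{GL}_n(\mathbb Z).$$

Let $a^{\mathsf T}$ be the first row of $W_t^{-1}$, so that $a\cdot W_ty=y_1$ for all $y\in\mathbb Z^n$. Then $a$ is primitive, because $a\cdot u=1$, and the columns of $tB+E$ form a basis of $\Lambda_a$. Finally, $tB+E=t(B+E/t)\in\mathcal O$ for all large $t$. ∎

**Proof of the theorem.** By Lemma 1,

$$\frac{F_s(a)+a_1+\dots+a_n}{(a_1\cdots a_n)^{1/d}}=\rho(L(a)).\tag{1}$$

The right side is at least $\vartheta_s$, which proves (i).

For (ii), put $\theta=\vartheta_s+\varepsilon$ and consider the nonempty cone

$$\mathcal G=\{M\in\mathrm{GL}_d(\mathbb R):\rho(M\mathbb Z^d)<\theta\}.$$

We first check that $\mathcal G$ is open. Let $M\in\mathcal G$ and $L=M\mathbb Z^d$, and choose $\nu$ with $\mu_s(L)<\nu<\theta(\det L)^{1/d}$. Some translate $K$ of $\mu_s(L)S$ lies in the interior of $\nu S$. For all matrices $g$ close to $I$, we therefore have $gK\subset\nu S$ and $\nu<\theta(\det gL)^{1/d}$. The $gL$-translates of $gK$ cover every point at least $s$ times. Hence $\mu_s(gL)\le\nu$, and $gM\in\mathcal G$.

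Next, an $n\times d$ matrix whose top $d\times d$ block $C$ is invertible can be written uniquely as

$$\begin{pmatrix}C\\-\beta^{\mathsf T}C\end{pmatrix},\qquad\beta\in\mathbb R^d.$$

The vector $\beta$ depends continuously on the matrix and is unchanged when the matrix is scaled. So the conditions

$$\beta\in V,\qquad\operatorname{diag}(\beta)\,C\in\mathcal G$$

define an open cone $\mathcal O$ of such matrices. It is nonempty: take any $\beta\in V$ and $M\in\mathcal G$, and put $C=\operatorname{diag}(\beta)^{-1}M$.

By Lemma 2, the columns of some matrix in $\mathcal O$ form a basis of $\Lambda_a$, with $a$ primitive. Let $C$ and $\beta$ belong to this matrix. Both $a$ and $(\beta,1)$ are orthogonal to its $d$ independent columns, so $a=a_n(\beta,1)$. Replacing $a$ by $-a$ if necessary, we have $a>0$ and $(a_1/a_n,\dots,a_d/a_n)=\beta\in V$. Moreover,

$$L(a)=\operatorname{diag}(a_1,\dots,a_d)\,C\,\mathbb Z^d=a_n\operatorname{diag}(\beta)\,C\,\mathbb Z^d.$$

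Thus $\rho(L(a))<\theta$, and (1) gives (ii). ∎

## 4. The vectors are explicit

This section is not needed for the theorem. Start with any integer matrix $B\in\mathcal O$. Since $N^n=0$, the vector constructed in Lemma 2 is given by

$$a(t)^{\mathsf T}=e_1^{\mathsf T}\sum_{k=0}^{d}(-tN)^k\,U^{-1}.$$

Its entries are integer polynomials in $t$ of degree at most $d$. They are coprime for every integer $t$, by the identity $a(t)\cdot u=1$. Up to sign, $a(t)$ satisfies (ii) for all large $t$.

For example, let $n=3$ and $s=1$, where $\vartheta_1=\sqrt3$ by Fáry [7]. The lattice $L$ spanned by $(1,1)$ and $(1,-2)$ has determinant 3. The three unit squares with lower left corners $(0,0)$, $(1,0)$ and $(0,1)$ lie in $3S$, and their $L$-translates cover the plane. Hence $\rho(L)=\sqrt3$.

For this lattice and the direction $\beta=(1,1)$, we have

$$(0\mid B)=\begin{pmatrix}0&1&1\\0&1&-2\\0&-2&1\end{pmatrix}=\begin{pmatrix}1&0&0\\1&-1&0\\-2&1&1\end{pmatrix}\begin{pmatrix}0&1&1\\0&0&3\\0&0&0\end{pmatrix}.$$

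This gives

$$a(t)=(3t^2-2t+1,\ 3t^2,\ 3t^2-t).$$

The matrix $B$ lies in $\mathcal O$ for every $\varepsilon>0$ and every open $V\subset\mathbb R^2_{>0}$ containing $(1,1)$. So the ratio (1) tends to $\sqrt3$ along this family as $t\to\infty$.
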